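\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\SR}{\mathcal{SR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{High Ranks of Automatic Structures via Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Khoussainov and Minnes that for every computable structure $\C$ there is an automatic structure $\A$ whose Scott rank satisfies $\SR(\C)\leq\SR(\A)\leq 2+\SR(\C)$. We restart a Turing machine whenever a clock reaches a power of two. Its entire configuration space then forms one tree if the machine halts and two trees if it does not. This replaces both the reversible machines and the smoothing of computation chains in the original proof. The same device yields their theorems on 1)~ordinal heights of automatic well-founded relations and 2)~Cantor-Bendixson ranks of automatic successor trees.
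\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

A structure is {\bf automatic} when finite automata recognise its universe and its basic relations. Such a structure has a decidable first order theory \cite{H82,KN95}, and in several familiar classes the automatic members are very simple. For instance, the automatic ordinals lie below $\omega^\omega$ \cite{Del04}, and isomorphism of automatic Boolean algebras is decidable \cite{KNRS07}.

Khoussainov and Minnes \cite{KM09} showed that nothing of this kind holds in general. Their central result concerns the {\bf Scott rank}, which measures how long a back-and-forth game must be in order to separate the automorphism orbits of a structure. Our purpose is to give a simpler proof of it, with the same bounds.

\begin{theorem}[\cite{KM09}]\label{thm:SR}
For every computable structure $\C$ there is an automatic structure $\A$ such that $\SR(\C)\leq\SR(\A)\leq 2+\SR(\C)$.
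\end{theorem}

Write $\omega_1^{CK}$ for the least non-computable ordinal. Known examples of computable structures then give the following.

\begin{corollary}[\cite{KM09}]\label{cor:SR}
Both $\omega_1^{CK}$ and $\omega_1^{CK}+1$ are Scott ranks of automatic structures. In particular, no computable ordinal bounds these ranks.
\end{corollary}

Our method also gives the other two high-rank theorems of that paper.

\begin{theorem}[\cite{KM09}]\label{thm:Height}
Every computable ordinal is exceeded by the ordinal height of some automatic well-founded relation.
\end{theorem}

\begin{theorem}[\cite{KM09}]\label{thm:CB}
Every computable ordinal is the Cantor-Bendixson rank of some automatic successor tree.
\end{theorem}

The natural approach to Theorem \ref{thm:SR} is to attach to each tuple of $\C$ the computations that decide its relations. The difficulty is that a configuration graph records too much. It shows running times, which automorphisms of $\C$ need not respect, and it contains configurations that occur in no computation. The proof in \cite{KM09}, like the coding in \cite{KNRS07}, first makes the machines reversible by Bennett's theorem \cite{Ben73}. It then sorts the resulting chains into three kinds, adds infinitely many dummy chains of each length, and attaches a fan of finite chains to each initial configuration. The back-and-forth argument has to track positions in all these pieces. The survey \cite{KM08} outlines that proof, and we know of no other. A different way of coding into automatic structures, due to Kuske, Liu and Lohrey \cite{KLL13}, rests on Matiyasevich's theorem.

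We take an arbitrary deterministic machine and restart it on its input at times $1,2,4,8,\ldots$. All the clocked configurations together then form a forest, with one component if the machine halts and two otherwise. Once every vertex has been given infinitely many neighbours, the number of components is the only invariant left. Hence no reversibility or classification of chains is needed, and partial isomorphisms of $\C$ lift to $\A$ by an explicit formula.

Several ingredients have precedents. From \cite{KM09} we keep the predicates that tie computations to tuples, the plan of comparing the back-and-forth relations in both directions, and the idea of stretching a computable tree. Restarting is a form of self-stabilisation. Ly \cite{Ly00} used self-stabilising Turing machines to prove that it is undecidable whether an automatic graph has more than one end; see also Kuske and Lohrey \cite{KL10} on ends of automatic graphs and paths in automatic trees. What we add is the combination of restarts with trees of infinite degree (Proposition \ref{ppn:OneTwo}) and the proofs based on it.

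Sections \ref{s:Config} and \ref{s:SR} contain the whole proof of Theorem \ref{thm:SR}. Section \ref{s:Trees} proves Theorems \ref{thm:Height} and \ref{thm:CB}. It ends by recalling the known proof of the remaining theorem of \cite{KM09}, an upper bound for partial orders.

\section{Preliminaries}\label{s:Prelim}

As in \cite{KM09}, structures are countably infinite and have finitely many relations, each of positive arity. Put $\Sigma=\{0,1\}$ and let $\lambda$ be the empty word. A structure is {\bf computable} if its universe and relations are decidable. After a computable bijection, we may take its universe to be $\Sigma^\star$.

We identify a tuple of words with its {\bf convolution}, obtained by writing the words on parallel tracks and padding the shorter ones on the right. A relation is {\bf regular} if it is a regular language under this identification, and a function is regular if its graph is. An automatic structure is one whose universe and relations are regular, over some finite alphabet. We use without comment that a relation which is first order definable from regular relations is regular \cite{H82,KN95}. Natural numbers are written in binary, least significant digit first, so the successor function and the set of powers of $2$ are regular.

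We use the same Scott rank as \cite{KM09} and \cite{CGK}.

\begin{definition}
Let $\bar a,\bar b$ be tuples of equal length in $\A$. Write $\bar a\equiv^0\bar b$ if they satisfy the same atomic formulas. For $\alpha>0$, write $\bar a\equiv^\alpha\bar b$ if for every $\beta<\alpha$ and every finite tuple $\bar c$ there is $\bar d$ with $\bar a\bar c\equiv^\beta\bar b\bar d$, and likewise with $\bar a$ and $\bar b$ exchanged. Let $\SR_\A(\bar a)$ be the least $\alpha$ such that every $\bar b\equiv^\alpha\bar a$ is the image of $\bar a$ under an automorphism. The {\bf Scott rank} $\SR(\A)$ is the least ordinal strictly above all the $\SR_\A(\bar a)$.
\end{definition}

The equivalence relations $\equiv^\alpha$ become finer as $\alpha$ grows. They persist when corresponding entries are deleted, or when an automorphism is applied to one side. Tuples with $\bar a\equiv^1\bar b$ satisfy the same existential formulas. In particular, if the structure has an edge relation, then a path joins $a_j$ to $a_k$ exactly when a path joins $b_j$ to $b_k$.

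\section{Configuration spaces with restarts}\label{s:Config}

\subsection{Restarting a Turing machine}
Let $\M$ be a deterministic Turing machine with a single one-way infinite tape and inputs $x\in(\Sigma^\star)^n$. A {\bf configuration} is any word $uqv$, where $q$ is a state marking the position of the head and $uv$ is the content of the tape. It need not occur in any run. Let $\iota(x)$ be the initial configuration on $x$. Each non-halting configuration $c$ has a next configuration $c^+$. The set $K$ of configurations, the set of halting ones, and the map $\iota$ are regular. So is $c\mapsto c^+$, since a move rewrites only a bounded window around the state symbol.

Let $D=K\times\N$. We call $t$ the {\bf time} of $(c,t)$, and call $(c,t)$ halting if $c$ is. For non-halting $(c,t)$, define
\[
f_x(c,t)=
\begin{cases}
(\iota(x),\,t+1) & \text{if $t+1$ is a power of $2$,}\\
(c^+,\,t+1) & \text{otherwise.}
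\end{cases}
\]
This is a regular function of $x$, $c$ and $t$ together. The {\bf $x$-trajectory} of $e\in D$ is the sequence $e,f_x(e),f_x^2(e),\ldots$, which stops if it reaches a halting element.

\begin{lemma}\label{lm:restart}
Fix an input $x$.
\begin{enumerate}
\item[(a)] Every configuration on the $x$-trajectory of $(\iota(x),0)$ belongs to the run of $\M$ on $x$.
\item[(b)] Any two infinite $x$-trajectories meet.
\item[(c)] All $x$-trajectories are finite if and only if $\M$ halts on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition of $f_x$. An infinite trajectory contains $(\iota(x),2^k)$ for all large $k$, which gives (b). Suppose that $\M$ halts on $x$ in $\ell$ steps. For $2^k>\ell$, the trajectory of $(\iota(x),2^k)$ stops at time $2^k+\ell$, before the next restart. So no trajectory is infinite. If $\M$ does not halt on $x$, then the trajectory of $(\iota(x),0)$ is infinite by (a).
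\end{proof}

\subsection{One tree or two}
In this subsection graphs are undirected, and a tree is a non-empty connected graph without cycles. Call a countable tree {\bf full} if every vertex has infinite degree.

\begin{lemma}\label{lm:full}
Any two full trees are isomorphic. Moreover, every isomorphism between finite subtrees of them extends to an isomorphism of the whole trees.
\end{lemma}

\begin{proof}
Delete the edges of the two finite subtrees. Each of their vertices becomes the root of a tree in which every node has $\omega$ many children. Any two such rooted trees can be matched level by level. For the first claim, start from one-vertex subtrees.
\end{proof}

Write $\TT$ for the full tree and $\TT\sqcup\TT$ for two disjoint copies of it.

\begin{lemma}\label{lm:homog}
Let $G$ be $\TT$ or $\TT\sqcup\TT$. If $\bar a\equiv^1\bar b$ in $G$, then an automorphism of $G$ sends $\bar a$ to $\bar b$.
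\end{lemma}

\begin{proof}
Let $H$ be the finite graph formed by the entries of $\bar a$ and the paths between them. It meets each component of $G$ in a subtree or not at all. As $\bar a\equiv^1\bar b$, there is an embedding $h\colon H\to G$ with $h(\bar a)=\bar b$. Unconnected entries of $\bar a$ correspond to unconnected entries of $\bar b$, so $h$ sends distinct components of $H$ into distinct components of $G$. Choose a permutation of the components of $G$ that agrees with $h$, and apply Lemma \ref{lm:full} to each component and its image.
\end{proof}

\begin{proposition}\label{ppn:OneTwo}
Let $R\subseteq(\Sigma^\star)^n$ be computably enumerable. There are a regular set $V$ and graphs $G_x=(V,E_x)$, for $x\in(\Sigma^\star)^n$, such that $\{(x,u,v):(u,v)\in E_x\}$ is regular and
\[
G_x\cong\TT\ \text{ if } x\in R,\qquad G_x\cong\TT\sqcup\TT\ \text{ if } x\notin R.
\]
\end{proposition}

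\begin{proof}
Let $\M$ halt exactly on $R$. Add to $D$ a vertex $*$ of time $\infty$. Join each halting $e\in D$ to $*$, and each non-halting $e\in D$ to $f_x(e)$. Adjacent vertices have different times, and every vertex has at most one later neighbour. Hence there is no cycle, since an earliest vertex on a cycle would have two.

The vertices with finite trajectories are connected to $*$. Those with infinite trajectories are connected to each other by Lemma \ref{lm:restart}(b), and no edge leads from them to any other vertex. By Lemma \ref{lm:restart}(c), the forest has one component if $x\in R$ and two if $x\notin R$.

Now let $V=(D\cup\{*\})\times(10^\star)^\star$. Place the forest on the vertices $(e,\lambda)$, and join each $(e,w)\in V$ to $(e,w10^k)$ for all $k\geq0$. This hangs a tree from each vertex of the forest. It creates no cycle and no new component, and it makes every degree infinite. The edge relation is regular in $x,u,v$ by its definition.
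\end{proof}

\section{Scott ranks of automatic structures}\label{s:SR}

Let $\C=(C;R_1,\ldots,R_m)$ be computable, with $C=\Sigma^\star$ and $R_i$ of arity $n_i$. Apply Proposition \ref{ppn:OneTwo} to each $R_i$, and call the vertex set $V_i$. For $\bar x\in C^{n_i}$, let the {\bf block} $G_{i,\bar x}$ be the corresponding graph, placed on $\{(i,\bar x)\}\times V_i$. Define
\[
\A=\Bigl(C\sqcup\bigsqcup_{i,\bar x}G_{i,\bar x}\,;\ C,\,E,\,F_1,\ldots,F_m\Bigr).
\]
Here $C$ is a unary predicate, $E$ is the union of the edge relations of the blocks, and $F_i(\bar x,u)$ means $u\in G_{i,\bar x}$. By Proposition \ref{ppn:OneTwo}, $\A$ is automatic and
\begin{equation}\label{eq:code}
R_i(\bar x)\iff G_{i,\bar x}\text{ is connected}.
\end{equation}
The {\bf support} of an element $a$ is $s(a)=a$ if $a\in C$, and $s(a)=\bar x$ if $a\in G_{i,\bar x}$. The support $s(\bar a)$ of a tuple is the concatenation of the supports of its entries.

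From now on only the isomorphism type of $\A$ matters. We therefore rename the vertices of $G_{i,\bar x}$ as $(i,\bar x,u)$, where $u$ ranges over $\TT$ if $R_i(\bar x)$ holds and over $\TT\sqcup\TT$ if it fails. Any partial isomorphism $\sigma$ of $\C$ then has a {\bf lift}
\[
\sigma^*(x)=\sigma(x),\qquad \sigma^*(i,\bar x,u)=(i,\sigma(\bar x),u),
\]
defined on the elements whose support lies in the domain of $\sigma$. The lift is a partial isomorphism of $\A$, and it is an automorphism if $\sigma$ is one.

Three short lemmas compare the back-and-forth relations of $\C$ and $\A$.

\begin{lemma}\label{lm:up}
If $\bar x\equiv^\alpha_\C\bar y$, then $\bar x\equiv^\alpha_\A\bar y$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the partial isomorphism $\bar x\mapsto\bar y$. We show by induction on $\alpha$ that $\bar a\equiv^\alpha_\A\sigma^*(\bar a)$ for every $\bar a$ in the domain of $\sigma^*$. For $\alpha=0$ this holds because $\sigma^*$ is a partial isomorphism. Given $\beta<\alpha$ and $\bar c$ in $\A$, choose $\bar z$ with $\bar x\,s(\bar c)\equiv^\beta_\C\bar y\bar z$, and let $\tau$ be the map $\bar x\,s(\bar c)\mapsto\bar y\bar z$. Then $\tau^*$ extends $\sigma^*$ and is defined on $\bar c$. By induction, $\bar a\bar c\equiv^\beta_\A\sigma^*(\bar a)\tau^*(\bar c)$. The other direction is symmetric.
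\end{proof}

\begin{lemma}\label{lm:down}
If $\bar x,\bar y$ lie in $C$ and $\bar x\equiv^{2+\alpha}_\A\bar y$, then $\bar x\equiv^\alpha_\C\bar y$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Let $\alpha=0$. Suppose that $R_i$ fails on a tuple $\bar x'$ of entries of $\bar x$, and let $\bar y'$ be the corresponding tuple from $\bar y$. Pick $u,v$ in different components of $G_{i,\bar x'}$, and then $u',v'$ with $\bar xuv\equiv^1_\A\bar yu'v'$. The vertices $u',v'$ lie in $G_{i,\bar y'}$ and no path joins them, so $R_i$ fails on $\bar y'$. The converse is symmetric, and $\bar x,\bar y$ satisfy the same equalities. Thus $\bar x\equiv^0_\C\bar y$.

Now let $\beta<\alpha$ and let $\bar c$ lie in $C$. Since $2+\beta<2+\alpha$, there is $\bar d$ with $\bar x\bar c\equiv^{2+\beta}_\A\bar y\bar d$. It lies in $C$, because $C$ is a predicate of $\A$. By induction, $\bar x\bar c\equiv^\beta_\C\bar y\bar d$. The other direction is symmetric.
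\end{proof}

\begin{lemma}\label{lm:support}
If $\alpha>0$ and $\bar a\equiv^\alpha_\A\bar b$, then $\bar a\,s(\bar a)\equiv^\alpha_\A\bar b\,s(\bar b)$.
\end{lemma}

\begin{proof}
Given $\beta<\alpha$ and $\bar c$, choose $\bar y,\bar d$ with $\bar a\,s(\bar a)\,\bar c\equiv^\beta_\A\bar b\,\bar y\,\bar d$. Preservation of equality, $C$ and the $F_i$ forces $\bar y=s(\bar b)$. The other direction is symmetric.
\end{proof}

\noindent{\bf Theorem \ref{thm:SR}.~}{\em For every computable structure $\C$ there is an automatic structure $\A$ such that $\SR(\C)\leq\SR(\A)\leq 2+\SR(\C)$.}

\begin{proof}
Take $\A$ as above. For the first inequality, let $\bar x$ lie in $C$ and put $\gamma=\SR_\A(\bar x)$. If $\bar x\equiv^\gamma_\C\bar y$, then by Lemma \ref{lm:up} an automorphism of $\A$ sends $\bar x$ to $\bar y$. By \eqref{eq:code}, it restricts to an automorphism of $\C$. Hence $\SR_\C(\bar x)\leq\gamma<\SR(\A)$ for all $\bar x$, and so $\SR(\C)\leq\SR(\A)$.

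For the second, let $\bar a$ be a tuple in $\A$, and put $\bar x=s(\bar a)$ and $\rho=\SR_\C(\bar x)$. Suppose that $\bar a\equiv^{2+\rho}_\A\bar b$. We show that $\bar a$ and $\bar b$ lie in the same orbit. Lemmas \ref{lm:support} and \ref{lm:down} give
\[
\bar a\bar x\equiv^{2+\rho}_\A\bar b\,s(\bar b)\qquad\text{and}\qquad\bar x\equiv^\rho_\C s(\bar b).
\]
So an automorphism $\sigma$ of $\C$ sends $s(\bar b)$ to $\bar x$. Replacing $\bar b$ by $\sigma^*(\bar b)$, we may assume that $\bar a\bar x\equiv^1_\A\bar b\bar x$.

An entry of $\bar a$ that lies in $C$ occurs in $\bar x$, so it equals the corresponding entry of $\bar b$. A block that meets $\bar a$ is defined by an atomic formula with parameters from $\bar x$. Hence the entries of $\bar a$ and of $\bar b$ in that block occupy the same positions, and they form $\equiv^1$-equivalent tuples of the block. By Lemma \ref{lm:homog}, an automorphism of the block matches them. These automorphisms, together with the identity elsewhere, form an automorphism of $\A$ sending $\bar a$ to $\bar b$. Thus $\SR_\A(\bar a)\leq2+\rho<2+\SR(\C)$ for all $\bar a$, and so $\SR(\A)\leq2+\SR(\C)$.
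\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SR}]
For infinite $\alpha$ we have $2+\alpha=\alpha$, so Theorem \ref{thm:SR} preserves infinite Scott ranks exactly. There is a computable undirected graph of Scott rank $\omega_1^{CK}$ \cite[Theorem 2.1]{CGK}. Harrison's computable linear order \cite{Har68} has Scott rank $\omega_1^{CK}+1$ \cite[Proposition 1.10]{CGK}. Apply the theorem to these two structures.
\end{proof}

\section{Ordinal heights and Cantor-Bendixson ranks}\label{s:Trees}

\subsection{Stretching a computable tree}
A {\bf successor tree} has a root and a parent function $p$, defined on all other nodes, whose iterates lead every node to the root. As a structure, it carries the relation between parent and child. We call it computable if its set of nodes is decidable and $p$ is computable. Infinite paths start at the root.

\begin{lemma}\label{lm:stretch}
For every infinite computable successor tree $T$ there is an automatic successor tree $T'$ that arises from $T$ by replacing each edge with a finite path and then attaching trees of finite height.
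\end{lemma}

\begin{proof}
We may assume that $T$ has universe $\Sigma^\star$ and root $\lambda$. Let $\M$ compute $p$. We take the output $o(c)$ of a halting configuration $c$ to be the longest prefix of its tape content that lies in $\Sigma^\star$. This function is regular. The nodes of $T'$ are the words in $\Sigma^\star$ and the pairs $(x,e)$ with $x\in\Sigma^\star\setminus\{\lambda\}$ and $e\in D$. For $x\neq\lambda$ and $e=(c,t)$, define a regular parent function by
\[
p'(x)=(x,(\iota(x),0)),\qquad
p'(x,e)=\begin{cases} o(c)&\text{if $c$ is halting,}\\ (x,f_x(e))&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lm:restart}(c), iterating $p'$ leads every pair into $\Sigma^\star$. By Lemma \ref{lm:restart}(a), it leads $x$ to $p(x)$, along a path $P_x$ whose inner nodes are pairs with first coordinate $x$. So $T'$ is a tree, and the paths $P_x$ form a subdivision of $T$. If $(x,e)$ is not on $P_x$, then its children are pairs $(x,e')$ that are not on $P_x$ and have smaller time. Hence the subtree rooted at $(x,e)$ has finite height.
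\end{proof}

\subsection{Well-founded relations}
For a well-founded relation $R$, the {\bf rank} of $x$ is $r(x)=\sup\{r(y)+1:(y,x)\in R\}$. The {\bf ordinal height} of $R$ is the supremum of the ranks.

\medskip
\noindent{\bf Theorem \ref{thm:Height}.~}{\em Every computable ordinal is exceeded by the ordinal height of some automatic well-founded relation.}

\begin{proof}
Given $\alpha<\omega_1^{CK}$, take a computable well-order of infinite type $\gamma>\alpha$. Let $T$ be the tree of its finite strictly decreasing sequences. Under the relation ``is a child of'', a sequence ending in $\beta$ has rank $\beta$, so the root has rank $\gamma$. Passing to $T'$ creates no infinite path and lowers no rank. Thus the child relation of $T'$ is automatic and well-founded, with height at least $\gamma$.
\end{proof}

\subsection{Cantor-Bendixson ranks}
The {\bf derivative} $d(T)$ of a successor tree consists of the nodes through which at least two infinite paths pass. Its iterates $d^\beta(T)$ are defined by taking intersections at limit stages. The {\bf Cantor-Bendixson rank} of $T$ is the first $\beta$ with $d^{\beta+1}(T)=d^\beta(T)$.

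\medskip
\noindent{\bf Theorem \ref{thm:CB}.~}{\em Every computable ordinal is the Cantor-Bendixson rank of some automatic successor tree.}

\begin{proof}
The complete binary tree $B$ is automatic and has rank $0$. Let $\alpha>0$ be presented by a computable well-order. Form the tree of finite non-increasing sequences from $\alpha$, and identify its root with the root of $B$. Call the result $T$. By induction, $d^\beta(T)$ consists of $B$ and the sequences whose last term is at least $\beta$. Indeed, in that tree a sequence ending in $\beta$ lies on just one infinite path, while every other node lies on at least two; limit stages are immediate. So $T$ has rank $\alpha$.

Take $T'$ from Lemma \ref{lm:stretch}. For a subtree $U$ of $T$ containing $B$, let $\widehat U$ be the union of the paths $P_x$ over the non-root nodes $x\in U$. The infinite paths of $\widehat U$ correspond to those of $U$, and an inner node of $P_x$ lies on the same infinite paths as $x$. Therefore $d(\widehat U)=\widehat{d(U)}$. The nodes of $T'$ outside $\widehat T$ lie on no infinite path, and $U\mapsto\widehat U$ commutes with intersections. Hence $d^\beta(T')=\widehat{d^\beta(T)}$ for all $\beta\geq1$. Since also $T'\supseteq\widehat T\supsetneq\widehat{d(T)}$, the rank of $T'$ is $\alpha$.
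\end{proof}

\subsection{Well-founded partial orders}
Transitivity rules out the heights of Theorem \ref{thm:Height}. We include this result for completeness. The argument is that of Delhomm\'e \cite{Del04}, as adapted in \cite{KM09}, and we claim nothing new in it.

\begin{theorem}[\cite{KM09}]
The ordinal heights of automatic well-founded partial orders are exactly the ordinals below $\omega^\omega$.
\end{theorem}

\begin{proof}
If $\alpha<\omega^n$, then $\alpha+1$ is an initial segment of the lexicographic order on $\N^n$, definable with a parameter. It is therefore automatic, and it has height $\alpha$. For finite $\alpha$, add infinitely many isolated points.

Conversely, let $<$ be an automatic well-founded partial order, and put $I_x=\{y:y<x\}$. For a subset $Y$, let $h(Y)$ be the least ordinal strictly above all ranks in the order restricted to $Y$. Then $r(x)=h(I_x)$. If $I_u=Y_1\cup\dots\cup Y_k$, the natural sum $h(Y_1\cap I_x)\oplus\dots\oplus h(Y_k\cap I_x)$ is a strictly increasing function of $x\leq u$. So $r(u)\leq h(Y_1)\oplus\dots\oplus h(Y_k)$. As $\omega^n$ is closed under natural sums, $r(u)=\omega^n$ forces $h(Y_j)=\omega^n$ for some $j$.

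Split $I_u$ into a finite set of words shorter than $u$ and the sets $\{vw:vw<u\}$, one for each $v$ with $|v|=|u|$. Each of the latter is determined up to isomorphism by the two states that a deterministic automaton for $<$ reaches on $(v,u)$ and on $(v,v)$. Hence only finitely many of the ordinals $\omega^n$ are ranks. The ranks form an initial segment of the ordinals, so the height is below $\omega^\omega$.
\end{proof}

\section{Conclusion}
The three high-rank theorems of \cite{KM09} follow from one property of a restarted machine: wherever it begins, it either halts or joins the true computation. For Scott ranks, this reduces the coding of each atomic fact to a choice between $\TT$ and $\TT\sqcup\TT$. For heights and Cantor-Bendixson ranks, it allows the moves of the machine to serve directly as the parent function of a tree.

\end{document}
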